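\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{observation}{Observation}
\newtheorem{corollary}{Corollary}
\newcommand{\Shifts}{\mathit{Shifts}}
\newcommand{\Sq}{\mathit{Squares}}
\newcommand{\LCP}{\mathrm{LCP}}
\newcommand{\LCS}{\mathrm{LCS}}
\newcommand{\cmp}{\mathrm{cmp}}
\newcommand{\occ}{\mathrm{occ}}
\newcommand{\pref}{\mathit{pref}}

\title{Order-Preserving Periods in $O(n\log\log n)$ Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gourdel et al.\ computed all order-preserving periods (op-periods) of a string, together with their shifts, in $O(n\log n)$ time, representing them by $O(n\log n)$ intervals. We compute them in $O(n\log\log n)$ expected time, in a representation that takes $O(n)$ machine words. We also prove that the number of intervals is always $O(n(\log\log n)^3)$, and we list the intervals within this time in the worst case. The same method finds the longest order-preserving square in $o(n\log n)$ time for every integer alphabet. Finally, we compute all initial op-periods in optimal $O(n)$ time.
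\end{abstract}

\section{Introduction}
In the \emph{order-preserving model} (\emph{op-model}), two sequences of numbers match if their elements are in the same relative order. The model was proposed in \cite{Kim,Kubica} for recognizing trends in time series. A period in this model describes a trend that recurs at regular intervals, possibly with different values each time.

\paragraph{Order-preserving model.}
Strings $U$ and $V$ of the same length are \emph{equivalent}, written $U\approx V$, if $U[i]<U[j]\Leftrightarrow V[i]<V[j]$ for all $i,j$. The \emph{shape} of a string is obtained by replacing each letter with its rank among the distinct letters. Equivalence thus means equality of shapes. The input is a string $S[1..n]$ over a polynomially bounded integer alphabet, and we work in the word RAM with words of $\Omega(\log n)$ bits.

\paragraph{Periods in the op-model.}
Let $0\le s<p<n$. Following \cite{G}, we call $p$ an \emph{op-period} of $S$ with \emph{shift} $s$ if $S$ is a factor of a concatenation of equivalent blocks of length $p$, with the blocks ending at the positions of $S$ congruent to $s$ modulo $p$. The set of all such $s$ is denoted by $\Shifts_p$. The op-period is \emph{initial} if $0\in\Shifts_p$, \emph{full} if in addition $p\mid n$, and \emph{sliding} if every $s$ is a shift. An increasing string has $\Theta(n^2)$ pairs $(p,s)$, so the sets $\Shifts_p$ have to be reported in a compressed form.

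An \emph{op-square} is a string $UV$ with $U\approx V$; we allow $U=V$. By $\Sq_p$ we denote the set of starting positions of op-squares of length $2p$ in $S$.

\paragraph{Previous algorithmic study.}
Initial and sliding op-periods originate in the work of Matsuoka et al.~\cite{Matsuoka}. Gourdel, Kociumaka, Radoszewski, Rytter, Shur, and Wale\'n~\cite{G} gave algorithms for all four kinds of op-periods. They find the full ones in $O(n)$ time, the initial ones in $O(n\log\log n)$ time, and the sliding ones in $O(n\log\log n)$ expected time. For general op-periods they need $O(n\log n)$ time, and they write the sets $\Shifts_p$ as unions of $O(n\log n)$ intervals in total. To our knowledge, none of these bounds has been improved.

The last bound comes from op-squares. Crochemore et al.~\cite{C} detect them in $O(n\log n)$ time by running the smaller-half algorithm of Stoye and Gusfield~\cite{SG} on an order-preserving suffix tree. They asked whether the longest op-square can be found in $o(n\log n)$ time. Gawrychowski, Ghazawi, and Landau~\cite{GGL} answered this for alphabets of size $\sigma=o(\log n)$ with an $O(n\sigma)$-time algorithm. Nakashima, Radoszewski, and Wale\'n~\cite{NRW} count distinct op-squares in $O(n\log n)$ time.

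\paragraph{Our results.}
A \emph{packed representation} of a set of integers is a sorted list of disjoint pieces, each of which is an interval or a bitmap describing $O(\log n)$ consecutive integers. We compute:
\begin{itemize}
\item packed representations of all sets $\Shifts_p$ and $\Sq_p$, of total size $O(n)$, in $O(n\log\log n)$ expected time or $O(n\log^2\log n/\log\log\log n)$ worst-case time (Theorem~\ref{thm:packed});
\item the longest op-square within the same time, which answers the question of \cite{C} for all integer alphabets (Corollary~\ref{cor:longest});
\item all sets $\Shifts_p$ as unions of intervals, exactly as in \cite{G}, in $O(n(\log\log n)^3)$ worst-case time (Theorem~\ref{thm:intervals});
\item all initial op-periods in $O(n)$ time (Theorem~\ref{thm:initial}).
\end{itemize}
The third result rests on a combinatorial bound of $O(n(\log\log n)^3)$ on the total number of intervals. We do not reach linear time for general op-periods, and we do not improve the time for sliding ones. Whether the number of intervals is always $O(n)$ also remains open.

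\paragraph{Structure of the paper.}
Section~\ref{s:per} collects basic properties of periodic shapes, and Section~\ref{s:tools} develops algorithmic tools. Initial op-periods are treated in Section~\ref{s:initial} and general ones in Section~\ref{s:general}. The intervals are counted in Section~\ref{s:count}.

\section{Periodicity of Shapes}\label{s:per}
We write $[a..b]$, $[a..b)$, and $(a..b)$ for intervals of integers, and we identify an interval $I$ of positions with the corresponding fragment of $S$. Its translate by $p$ is $I+p$. An \emph{occurrence} of a string is a fragment equivalent to it. Logarithms are binary, $n$ is sufficiently large, and throughout the paper
\[Y=\lceil\log n\rceil .\]

Let $\cmp(i,j)$ be the sign of $S[j]-S[i]$. A \emph{$p$-mismatch} is a pair $(i,j)$ with $1\le i<j\le n-p$ and $\cmp(i,j)\ne\cmp(i+p,j+p)$. An interval $I$ is \emph{$p$-matched} if $I\approx I+p$, that is, if it contains no $p$-mismatch. An integer $x$ is \emph{$p$-blocked} if $[x..x+p)$ contains a $p$-mismatch. For $1\le x\le n-2p+1$, this means that $x\notin\Sq_p$. The characterization of op-periods in \cite[Section 6]{G} then takes the following form.

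\begin{observation}[\cite{G}]\label{obs:char}
$s\in\Shifts_p$ if and only if no integer $x\equiv s+1\pmod p$ is $p$-blocked.
\end{observation}

A string $V$ has \emph{period $d$ at range $k$} if any two of its factors that have the same length, at most $k$, and start $d$ positions apart are equivalent. If this holds for every $k$, we call $d$ a \emph{step} of $V$. Equivalently, $V[1..|V|-d]\approx V[d+1..|V|]$. Both properties pass to factors of $V$ and to multiples of $d$. Variants of the facts below appear in \cite{G,GGL}.

\begin{lemma}\label{lem:fw}
Let $V$ be a string and let $g=\gcd(p,q)$.
\begin{enumerate}
\item[(a)] If $V$ has two occurrences at distance $d$, then $d$ is a step of $V$.
\item[(b)] If $V$ has periods $p$ and $q$ at range $k$ and $|V|\ge p+q-g+k-1$, then it has period $g$ at range $k$. In particular, if $p$ and $q$ are steps of $V$, then $g$ is a step of every factor of length at most $|V|-p-q$.
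\item[(c)] If $V$ has period $q$ at range $k$, and a factor of length at least $q+d+k$ has period $d$ at range $k$, then $V$ has period $d$ at range $k$.
\item[(d)] If $V$ has period $d$ at range $d+1$, then the letters in each residue class of positions modulo $d$ form a strictly increasing, strictly decreasing, or constant sequence.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), consider the overlap of the two occurrences. For (b), apply the theorem of Fine and Wilf~\cite{FW} to the sequence of shapes of the length-$k$ factors of $V$, which has $|V|-k+1$ terms. For (c), any two factors to be compared can be translated together into the given factor by a multiple of $q$. For (d), the comparison of $V[a]$ with $V[a+d]$ is preserved by a translation by $d$.
\end{proof}

\section{Algorithmic Toolbox}\label{s:tools}
Let $\LCP(i,j)$ be the largest $k$ with $[i..i+k)\approx[j..j+k)$. Define $\LCS(i,j)$ symmetrically, for fragments ending at $i$ and $j$.

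\begin{fact}[\cite{C}; see also {\cite[Section 3]{G}}]\label{fct:tree}
In $O(n\log\log n)$ expected time or $O(n\log^2\log n/\log\log\log n)$ worst-case time one can construct the (incomplete) \emph{op-suffix tree} of $S$. It has $O(n)$ nodes, labeled with their string depths, and a leaf for each position. The lowest common ancestor of leaves $i\ne j$ has depth $\LCP(i,j)$. With this tree and the tree of the reversed string, $\LCP$ and $\LCS$ queries take $O(1)$ time.
\end{fact}

In this section and in Section~\ref{s:general} we assume that both trees are given. Some auxiliary fragments extend beyond $S$ by $O(\log n)$ positions. We therefore build the trees for $S$ padded with arbitrary letters, and in the end we discard op-squares that do not lie within $S$.

\subsection{Batches of Fragments}
\begin{lemma}\label{lem:batch}
A batch of $N$ fragments can be grouped by shape in $O(n+N)$ time. If each fragment comes with an interval of $Y$ positions, then the bitmaps of its occurrences starting in this interval can be computed within the same total time.
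\end{lemma}
\begin{proof}
Order the leaves from left to right. The occurrences of a fragment form a range of leaves, which we find by the usual offline method for weighted ancestors. We process the fragments by decreasing length and merge two neighboring ranges as soon as the $\LCP$ across their boundary is at least the current length. This is union-find on a path, which takes linear time~\cite{GT}. The range and the length identify the shape, so radix sort groups the fragments.

For the bitmaps, sweep the leaves and mark their positions in a bit vector. Each answer is the difference between two states of $Y$ consecutive bits of this vector.
\end{proof}

\subsection{Bitmaps of Op-Squares}
Let $w=\lceil\varepsilon\log n/\log\log n\rceil$ for a small constant $\varepsilon>0$. The shape of a string of length $O(w)$ takes $O(w\log w)$ bits. Hence the simple functions of $O(1)$ such shapes used below can be tabulated in $o(n)$ time. After sorting overlapping blocks of length $14w$, in $O(n\log w)$ total time, the shape of any fragment of length at most $7w$ is available in $O(1)$ time.

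\begin{lemma}\label{lem:bits}
Given $N$ pairs $(x_0,p)$, the bitmaps of all the sets $\Sq_p\cap[x_0..x_0+w)$ can be computed in $O(N+n\log\log n)$ time.
\end{lemma}
\begin{proof}
If $p\le3w$, one table lookup suffices. Otherwise let $e=x_0+p$. Let $x_1$ and $x_2$ be the smallest $x\ge x_0$ for which $[x..e)$, respectively $[x..e+w)$, is $p$-matched, both capped at $x_0+w$. Two $\LCS$ queries give these numbers. The positions in $[x_0..x_1)$ are outside $\Sq_p$, and those in $[x_2..x_0+w)$ belong to $\Sq_p$. Moreover,
\begin{equation}\label{eq:crit}
p-w<\LCP(i,i+p)<p+w\qquad\text{for all }i\in[x_1..x_2).
\end{equation}
It remains to decide which $x\in[x_1..x_2)$ are blocked. The query $\LCP(x_2,x_2+p)$ accounts for all mismatches $(i,j)$ with $i\ge x_2$. Any other mismatch blocking such an $x$ has $i\in[x_1..x_2)$ and $j\ge e$, so $p-w<j-i<p$.

Let $D$ be the multiple of $w$ with $p-2w<D\le p-w$. Let $\rho_D[i]$ record how many letters of $S[i+D..i+D+2w)$ are smaller than $S[i]$ and how many are equal to it. This takes $O(\log w)$ bits and can be computed by binary search in $O(\log w)$ time. All the values $\cmp(i,j)$ that we need are determined by $\rho_D[x_1..x_2)$ and the shape of $S[x_1+D..x_1+D+3w)$. The same holds after translation by $p$. So the bitmap follows by table lookup once we know two packed factors of $\rho_D$.

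Call a position $i$ \emph{$D$-critical} if leaf $i$ has a branching ancestor with depth in $[D..D+3w)$. By \eqref{eq:crit}, both factors consist of $D$-critical positions. A \emph{task of level $t$}, where $2^t\le w$, asks for a factor $\rho_D[i..i+2^t)$ consisting of $D$-critical positions. Each required factor is covered by two tasks.

The answer to a task depends only on $t$ and on its \emph{key}, the shape of $S[i..i+D+3w)$. A key is a locus in the op-suffix tree whose depth is a multiple of $w$ and which lies at most $3w$ below the upper end of its edge. Thus there are only $O(n)$ keys, over all values of $D$.

We now use doubling in the style of \cite{KMR}. Going down from the highest level, we group the tasks of the current level by key (Lemma~\ref{lem:batch}). We keep one task per key and split it into two tasks of the next level. The $O(n)$ tasks kept at level $0$ are solved in $O(\log w)$ time each, and the answers are concatenated on the way back. There are $O(\log w)$ levels, so the total time is $O(N+n\log w)$.
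\end{proof}

\section{Computing All Initial Op-Periods}\label{s:initial}
This section does not use the op-suffix tree. Let $\pref(i)=\LCP(1,i+1)$, except that $\pref(i)=\infty$ if $S[i+1..n]$ is equivalent to a prefix of $S$. By \cite[Sections 3 and 4]{G}, this table can be computed in $O(n)$ time, and $p$ is an initial op-period if and only if $\pref(i)\ge p$ for all multiples $i\le n$ of $p$. Checking this directly takes $O(n/p)$ time.

Let $\delta(L)$ be the smallest step of $S[1..L]$. This function is non-decreasing and follows from $\pref$ in one scan.

\begin{lemma}\label{lem:sum}
The sum of $1/d$ over the distinct values $d$ among $\delta(1),\delta(2),\delta(4),\ldots$ is $O(1)$.
\end{lemma}
\begin{proof}
Let $d_k=\delta(2^k)$ and consider the indices $k$ with $d_{k+1}>d_k$. Those with $d_{k+1}>2^{k-2}$ contribute a geometric series. For the others, Lemma~\ref{lem:fw}(b) shows that $\gcd(d_k,d_{k+1})$ is a step of $S[1..2^{k-1}]$, so $d_{k+1}\ge2d_{k-1}$. Along these indices, $d_{k+1}$ therefore at least doubles every second time.
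\end{proof}

\begin{theorem}\label{thm:initial}
All initial op-periods of a string of length $n$ can be computed in $O(n)$ time.
\end{theorem}
\begin{proof}
We check each $p>n/4$ directly. The other values lie in ranges $[P..2P)$, where $P\le n/4$ is a power of two. A \emph{candidate} in such a range is a number $p$ for which $S[1..P]$ occurs at position $p+1$. Every initial op-period in the range is a candidate, and listing all candidates takes $O(n)$ time. By Lemma~\ref{lem:sum}, it suffices to process the ranges with a fixed value $\delta(P)=d$ in $O(n/d)$ total time, plus a polylogarithmic term.

By Lemma~\ref{lem:fw}(a), such a range has $O(P/d)$ candidates, so checking them directly takes $O(n/d)$ time. We do this if $\delta(4P)>d$, which happens for at most two of the ranges.

Call $P$ \emph{stable} if $\delta(P)=\delta(4P)=d$. In this case every candidate $p$ is a multiple of $d$. Indeed, $S[1..P]$ also occurs at position $(p\bmod d)+1$, and it has no step smaller than $d$.

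For a stable $P$, call an interval $[cP..(c+1)P)$ \emph{bad} if it contains a multiple $i$ of $d$ with $\pref(i)<2P$. Let $b_P$ be the number of bad intervals. By computing minima bottom-up, we find the bad intervals for all stable $P$ in $O(n/d)$ time. A candidate needs to be checked only at its multiples in bad intervals, and it has at most one in each. So the range of $P$ can be processed in $O((1+b_P)P/d)$ time.

Suppose that the range of a stable $P'$ contains an initial op-period $p$. We claim that $b_P\le3n/P'$ for all stable $P\le P'$. Let $i$ be a multiple of $d$ with $\pref(i)<2P$. If $S[i+1..\min(i+2P,n)]$ lay within one block of the op-period, it would start there at an offset divisible by $d$. The block is equivalent to a prefix of $S[1..4P']$, which has step $d$, so we would get $\pref(i)\ge2P$. Hence $(i..i+2P)$ contains a multiple of $p$ smaller than $n$. Each such multiple accounts for at most three bad intervals, which proves the claim.

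We discard every stable $P'$ that violates the claim. If $P^*$ is the largest remaining one, the remaining ranges take time proportional to $\sum_{P\le P^*}(1+3n/P^*)P/d=O(n/d)$.
\end{proof}

\section{Computing All Op-Periods}\label{s:general}
We divide the positions into \emph{chunks} $X_a=[aY..(a+1)Y]$, where consecutive chunks share an endpoint. A pair $(a,p)$ is \emph{mixed} if $X_a$ contains both an element and a non-element of $\Sq_p$. We show that only $O(n)$ pairs are mixed.

Write $F(u,v)=[uY..vY)$. A family $\mathcal F$ of fragments is \emph{hereditary} if it is closed under taking subfragments. Its \emph{border} consists of the pairs $(u,v)$ with $v-u>12$ such that $F(u,v)\notin\mathcal F$ and $F(u+6,v-6)\in\mathcal F$.

\begin{lemma}\label{lem:border}
The border of a hereditary family $\mathcal F$ has $O(n/Y)$ elements. It can be listed in $O(n/Y)$ time given the values $f(u)=\max\{v:F(u,v)\in\mathcal F\}$.
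\end{lemma}
\begin{proof}
The function $f$ is non-decreasing, and the border is described by $f(u)<v\le f(u+6)+6$. The sum of the lengths of these ranges telescopes.
\end{proof}

We use two kinds of hereditary families. The family $\mathcal O_k$ consists of the fragments with at least $2^k$ occurrences, and $\mathcal S_k$ consists of the fragments with a step at most $2^k$. The former serve as a chunk-level version of the smaller-half argument of \cite{SG,C}.

\begin{lemma}\label{lem:mixed}
There are $O(n)$ mixed pairs. A list of $O(n)$ pairs that contains all of them can be computed in $O(n)$ time.
\end{lemma}
\begin{proof}
We list all $O(n)$ pairs with $p<20Y$. The others are divided into \emph{boxes}: box $(a,b)$ consists of the pairs $(a,p)$ with $p\in\Pi=[bY..(b+1)Y)$. Put
\[C=F(a+1,a+b),\quad H=F(a,a+b+2),\quad C'=F(a+b+2,a+2b),\quad H'=F(a+b,a+2b+3).\]
For $x\in X_a$ and $p\in\Pi$ we have
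\[C\subseteq[x..x+p)\subseteq H\qquad\text{and}\qquad C'\subseteq C+p\subseteq H+p\subseteq H'.\]

\emph{Finding the boxes.} If $(a,p)$ is mixed, then $C\approx C+p$ and $H\not\approx H+p$. Denoting the number of occurrences by $\occ$, we get $\occ(H)+\occ(H+p)\le\occ(C)$. Let $k=\lfloor\log\occ(C)\rfloor$. Then $C,C'\in\mathcal O_k$, whereas $H\notin\mathcal O_k$ or $H'\notin\mathcal O_k$. So $(a,a+b+2)$ or $(a+b,a+2b+3)$ lies on the border of $\mathcal O_k$. By Lemma~\ref{lem:border}, this leaves $O((n/Y)\log n)=O(n)$ boxes.

To list them, link each node of the op-suffix tree to its nearest ancestor with a larger value of $\lfloor\log(\text{number of leaves})\rfloor$. Following these links from leaf $uY$ gives $f(u)$ for all families $\mathcal O_k$ in $O(\log n)$ time.

For each listed box we compute the bitmap of $Q=\{p\in\Pi:C\approx C+p\}$ using Lemma~\ref{lem:batch}. Only elements of $Q$ can give mixed pairs. If $|Q|\le1$, we report $Q$. Otherwise we find, by table lookup, the smallest distance $q<Y$ between two elements of $Q$. It is a step of $C$ and of $C'$. Two $\LCP$ queries tell which of the following cases holds.

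\emph{Case 1: $q$ is a step of both $H$ and $H'$.} Then $Q$ is closed under adding and subtracting $q$ within $\Pi$, so it is an arithmetic progression with difference $q$. The fragments $H+p$ with $p\in Q$ are all equivalent. Hence the set of $p$-mismatches in $H$ is the same for all $p\in Q$, and it is invariant under translation by $q$ within $H$. If this set is empty, no pair of the box is mixed.

Otherwise let $K$ be the smallest value of $j-i$ over these mismatches $(i,j)$. For $p\in Q$, no $x\in X_a$ is blocked if $p\le K$, and every $x\in X_a$ is blocked if $p\ge K+q$. Also, $L=\LCP(aY,aY+\min Q)$ satisfies $K\le L<K+q$. It therefore suffices to report the at most two values $p\in Q$ with $|p-L|<q$.

\emph{Case 2: $q$ is not a step of $H$ or not a step of $H'$.} We report all of $Q$, which has at most $2Y/q$ elements. Suppose that $H$ fails; the argument for $H'$ is the same, with $C'$ in place of $C$. Let $q_0$ be the smallest step of $H$, so that $q_0\nmid q$. Set $g=q$ if $q_0\ge2q$, and $g=\gcd(q,q_0)$ otherwise. In both cases $g\le q$ and $2g\le q_0$. By Lemma~\ref{lem:fw}(b), $g$ is a step of $C$ with its last $3Y$ positions removed.

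For $k=\lceil\log g\rceil$, this shortened fragment is in $\mathcal S_k$, while $H$ is not. So the box corresponds to an element of the border of $\mathcal S_k$, and it contributes at most $4Y/2^k$ pairs. The total over all boxes in this case is $\sum_k O(n/Y)\cdot Y/2^k=O(n)$.
\end{proof}

\begin{theorem}\label{thm:packed}
Packed representations of all the sets $\Sq_p$ and $\Shifts_p$, of total size $O(n)$, can be computed in $O(n\log\log n)$ expected time or $O(n\log^2\log n/\log\log\log n)$ worst-case time. If the sets $\Shifts_p$ consist of $m$ maximal intervals in total, these can be listed in $O(n+m)$ additional time.
\end{theorem}
\begin{proof}
We construct the trees of Fact~\ref{fct:tree}. The rest of the algorithm is deterministic and takes $O(n\log\log n)$ time.

We compute and sort the list of Lemma~\ref{lem:mixed}. Each listed chunk is covered by $O(Y/w)=O(\log\log n)$ requests to Lemma~\ref{lem:bits}. For a fixed $p$, membership in $\Sq_p$ is constant along each maximal run of unlisted chunks, and one $\LCP$ query determines it. This gives the sets $\Sq_p$, and hence the $p$-blocked integers in $[1..n-2p+1]$. The remaining $p$-blocked integers form at most two intervals, determined by $\LCP(1,p+1)$ and $\LCS(n-p,n)$.

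By Observation~\ref{obs:char}, it remains to translate the blocked pieces by $-1$, reduce them modulo $p$, and complement their union. An interval reduces to at most two intervals. A bitmap reduces in $O(1+Y/p)$ time to $O(1)$ bitmaps. Only $O(n/Y)$ bitmaps exist for each $p$, so the total time is $O(n\log Y)$.

We split each resulting piece into a run of complete blocks of $Y$ bits and $O(1)$ bitmaps aligned with these blocks. We radix sort the endpoints, for all $p$ together. A sweep then computes each union and its complement, combining bitmaps of the same block by bitwise operations. Finally, table lookups extract the maximal intervals from the bitmaps in $O(1)$ time each.
\end{proof}

\begin{corollary}\label{cor:longest}
The lengths of all op-squares in $S$, and a longest op-square, can be computed within the time bounds of Theorem~\ref{thm:packed}.
\end{corollary}

\section{Counting Intervals of Shifts}\label{s:count}
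An \emph{end} is a pair $(p,s)$ with $s\in\Shifts_p$ and $(s+1)\bmod p\notin\Shifts_p$. The number $m$ of intervals is at most $n$ plus the number of ends. There are $O(Y^2)$ ends with $p<100Y$, so from now on $p\ge100Y$. We partition these values of $p$ into consecutive \emph{scales} $[P..P+\ell)$, where $\ell=\lfloor P/100\rfloor\ge Y$. There are $O(\log n)$ scales.

We attach a mismatch to each end. We then bound these mismatches separately for each of the $O(\log Y)$ largest scales, and jointly for all the other scales.

\subsection{Events}
An \emph{event} is a triple $(p,i,j)$ such that $(i,j)$ is a $p$-mismatch, $j-i<p<j$, and both $[j-p..j)$ and $(i..j]$ are $p$-matched. We call $[j-p..j)$ its \emph{window} and $y=p-(j-i)\ge1$ its \emph{slack}. Its \emph{left cell} is $(i,j)$ and its \emph{right cell} is $(i+p,j+p)$. For a fixed $p$, an event is determined by $i$, and also by $j$.

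A pair $(i,j)$ is \emph{empty} if there is no $a\in(i..j)$ with $S[a]$ between $S[i]$ and $S[j]$, inclusive. Both cells of an event are empty. Otherwise $\cmp(i,a)$ and $\cmp(a,j)$, which are the same for the two cells, would determine $\cmp(i,j)$.

Let $(p,s)$ be an end. By Observation~\ref{obs:char}, no $x\equiv s+1\pmod p$ is blocked, but $x+1$ is blocked for one such $x$. So there is a $p$-mismatch $(i,j)$ with $j\equiv s+1\pmod p$ and $j-i<p$. Choose one that minimizes $j-i$, and call $(p,i,j)$ the \emph{witness} of the end. Distinct ends have distinct witnesses. If $j\le p$, then $j$ is the smallest right endpoint of any $p$-mismatch, which happens for at most one end per value of $p$. All other witnesses are events.

An event is \emph{short} if its slack is at most $Y$.

\begin{lemma}\label{lem:events}
There are $O(n)$ events that are not short. For any set $Z$ of pairs, $O((n+|Z|)\log Y)$ short events have a cell in $Z$.
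\end{lemma}
\begin{proof}
For an event with slack $y$, the position $x=j-p$ is not $p$-blocked, while $x+1,\ldots,x+y$ are. So each mixed pair accounts for $O(1)$ events with $y>Y$, and Lemma~\ref{lem:mixed} gives the first claim.

Consider two events with $p<p'$ whose left cells, or whose right cells, end at the same position $j^*$. For left cells, the shape of the window of the first event occurs at $j^*-p$ and at $j^*-p'$. For right cells, it occurs at $j^*-2p$ and at $j^*-p-p'$. In both cases,
\begin{equation}\label{eq:step}
p'-p\text{ is a step of the window of the first event.}
\end{equation}

Take a short event with slack $y$, and let $q$ be the smallest step of its window. Suppose first that $q>y/2$. By \eqref{eq:step}, any event with a larger $p$ and the same left cell, or the same right cell, has slack greater than $3y/2$. So each pair is a cell of $O(\log Y)$ events of this kind.

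We show that only $O(n\log Y)$ short events have $q\le y/2$. For such an event, $(i-q,j-q)$ lies in the window and is not a $p$-mismatch. Hence one of the cells, say $(i^*,j^*)$, satisfies $\cmp(i^*,j^*)\ne\cmp(i^*-q,j^*-q)$. Let $\lambda(t)$ be the smallest position such that $[\lambda(t)..t)$ has step $q$. This function is non-decreasing, and
\[\lambda(j^*)\le j^*-p\le i^*-2q<\lambda(j^*+1)-q .\]
Fix $q$, $j^*$, and whether the cell is left or right. By \eqref{eq:step}, the possible values of $p$ are at least $q$ apart, so there are at most $(\lambda(j^*+1)-\lambda(j^*))/q$ of them. Summing over $j^*$ gives $n/q$, and summing over $q\le Y$ gives $O(n\log Y)$.
\end{proof}

\subsection{A Single Scale}
The idea of the next lemma is that the cells starting at one position perform a binary search among about $Y$ letters.

\begin{lemma}\label{lem:scale}
For each scale $[P..P+\ell)$ there is a set of $O(n\log Y)$ pairs that contains a cell of every short event of this scale.
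\end{lemma}
\begin{proof}
It suffices to select $O(\ell\log Y)$ cells for the events with $i\in[\alpha..\alpha+\ell)$, for a fixed $\alpha$. Each value of $p$ has at most $\ell$ such events, so we may assume that at least two values occur. Let $d<\ell$ be the greatest common divisor of their differences. Call a fragment \emph{regular} if it has period $d$ at range $10\ell$.

The fragment $C=[\alpha+\ell..\alpha+P-\ell)$ has length at least $98\ell$ and lies in $[i..j)$ for each of our events. Thus $C\approx C+p$, and $C$ is regular by Lemma~\ref{lem:fw}(a,b). Let $e$ and $e'$ be the first positions, possibly infinite, for which $[\min C..e]$ and $[\min C+p..e']$ are not regular. The regular fragments $C+p$ overlap in more than $11\ell$ positions, so $e'$ does not depend on $p$.

If $e<j$ or $e'<j+p$, then $p=e'-e$, because $[\min C..j)$ is $p$-matched. For each $p$, at most two events have $e=j$ or $e'=j+p$. We select a cell of each of these $O(\ell)$ events. For all other events, both $[\min C..j]$ and its translate by $p$ are regular.

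Fix the residue $r$ of $i$ modulo $d$, and put $K_0=P-2\ell$. Let $\theta_{K_0},\ldots,\theta_{P+\ell-1}$ be the letters of a factor of $C$ that starts at a position congruent to $r+K_0$ modulo $d$. This sequence has step $d$. Either cell of an event has the form $(i^*,i^*+K)$ with $K=p-y\ge K_0+d$, and by regularity
\[S[i^*+K_0..i^*+K]\approx\theta_{K_0}\cdots\theta_K .\]
All values $K$ that arise belong to a fixed union $\mathcal K$ of at most $Y$ residue classes modulo $d$. The \emph{weight} of a set of reals is the number of indices $K'\in\mathcal K$ for which $\theta_{K'}$ lies in this set.

The \emph{gap} of the cell is the open interval $G$ between
\[\max\{\theta_{K'}:K'<K,\ S[i^*+K']<S[i^*]\}\quad\text{and}\quad\min\{\theta_{K'}:K'<K,\ S[i^*+K']>S[i^*]\},\]
with infinite endpoints for empty sets. The two cells of an event have the same gap. Since they are empty, $G$ contains $\theta_K$ and contains no $\theta_{K'}$ with $K'<K$. In particular, its weight is positive.

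The point $\theta_K$ cuts $G$ into two open parts. Assign to a cell the lower part if $S[i^*]<S[i^*+K]$, the upper part if $S[i^*]>S[i^*+K]$, and the empty set in case of equality. The two cells of an event fall into different cases. We select the cell whose assigned set has the smaller weight. This weight is at most half the weight of $G$.

This weight is also at most $Y$. Indeed, $\theta_{K-d}\notin G$, so one of the two parts lies strictly between $\theta_{K-d}$ and $\theta_K$. If it contained letters at two indices of one residue class, then by Lemma~\ref{lem:fw}(d) it would contain some $\theta_A$ and $\theta_{A+d}$. The pairs $(\theta_{K-d},\theta_A)$ and $(\theta_K,\theta_{A+d})$ would then be ordered differently, contrary to step $d$.

Now fix $i^*$ and whether the cell is left or right. This determines $r$, as all values of $p$ are congruent modulo $d$. The gap of any later cell starting at $i^*$ is contained in the set assigned to the current one. So after the first selected cell the weight is at most $Y$, and it halves with each further selected cell. Hence $O(\log Y)$ cells are selected for each of the $O(\ell)$ positions $i^*$.
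\end{proof}

\subsection{Crossings}
Given an empty pair $(i,j)$, we color the positions of $[i..j]$. A position $a\in(i..j)$ is \emph{low} if $S[a]<S[i]$ and \emph{high} otherwise. By convention, $i$ is high and $j$ is low. A number $d\le(j-i)/50$ is a \emph{pace} of $(i,j)$ if $S[i..j]$ has period $d$ at range $d+1$ and the coloring has period $d$. By Lemma~\ref{lem:fw}(b) and the Fine--Wilf theorem, the greatest common divisor of two paces is a pace. So the smallest pace divides all the others.

A \emph{crossing} is an empty pair $(i,j)$ with $S[i]\le S[j]$ and $j-i\ge10Y$ that has a pace $d$ dividing $j-i+y$ for some $y\in[1..Y]$. In a crossing, every high position $a\in(i..j)$ satisfies $S[a]>S[j]$.

\begin{lemma}\label{lem:cross}
A string of length $n$ has $O(n)$ crossings.
\end{lemma}
\begin{proof}
For each $i$, discard the crossing $(i,j)$ with the smallest $j$. Let $c=(i,j)$ be a remaining crossing, let $(i,j_0)$ be the discarded one, and let $d$ be the smallest pace of $c$. The position $z=i+d$ is high, so the letters in the residue class of $i$ increase. We claim that
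\begin{equation}\label{eq:high}
S[a]>S[z]\quad\text{for every high }a\in(z..j).
\end{equation}
Write $a=a'+kd$ with $a'\in(i..z]$ and $k\ge1$. Then $a'$ is high, so $S[a']>S[i]$. Translating by $kd$ gives $S[a]>S[i+kd]\ge S[z]$.

The position $j_0$ is high. If $j_0>z$, then \eqref{eq:high} gives $S[i]<S[z]<S[j_0]$, although $(i,j_0)$ is empty. Therefore $d\ge j_0-i\ge10Y$. The position $v=z-y$ is congruent to $j$ modulo $d$, so it is low. Moreover,
\begin{equation}\label{eq:low}
S[a]<S[v]\quad\text{for every low }a\in(i..v),
\end{equation}
because translating $(a,v)$ by $j-v$ gives a low position of $(i..j)$ paired with $j$.

Let $B=[kY..(k+2)Y)$, where $k=\lfloor z/Y\rfloor-1$. Then $v,z\in B\subseteq(i..j)$. Label $c$ with $B$ and the number of low positions in $B$. There are $O(n)$ labels, so it suffices to prove that they are distinct.

Suppose that $c$ and another remaining crossing $c'=(i',j')$, with parameters $d',z',v'$, have the same label. Their colorings then agree on $B$. We may assume that $j<j'$, or that $j=j'$ and $i<i'$. In the latter case $S[i']\le S[j]$, so $i'$ is low for $c$, and \eqref{eq:low} gives $S[i']<S[v]$. This is impossible, as $v$ is low for $c'$.

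So $j<j'$. Since $z'$ is high for $c$, we have $S[z']>S[j]$. By \eqref{eq:high} for $c'$, the position $j$ is low for $c'$, and thus $S[i]\le S[j]<S[i']$. If $i>i'$, then $i$ is low for $c'$, and \eqref{eq:low} gives $S[i]<S[v']$, although $v'$ is low for $c$. Hence $i<i'$. Next we show that
\begin{equation}\label{eq:none}
\text{no }a\in(i'..j)\text{ satisfies }S[i]\le S[a]<S[i'].
\end{equation}
Such an $a$ would be high for $c$ and low for $c'$, so $a\notin B$. To the left of $B$, \eqref{eq:low} would give $S[a]<S[v']<S[i]$. To the right of $B$, \eqref{eq:high} would give $S[a]>S[z]\ge S[i']$. Both contradict the choice of $a$.

By \eqref{eq:none}, the two colorings agree on $(i'..j)$. This interval has length at least $48d$, and $d'<d+Y\le2d$. Let $g=\gcd(d,d')$. By Lemma~\ref{lem:fw}(b) and the Fine--Wilf theorem, on this interval $S$ has period $g$ at range $g+1$ and the coloring has period $g$. Using the periods $d$ and $d'$, as in Lemma~\ref{lem:fw}(c), both properties extend to $[i..j]$ and to $[i'..j']$. So $g$ is a pace of both crossings, and $d=d'$ by minimality.

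Now $i'-i=z'-z<Y$, so $i<i'<j_0<j$. Since $S[i']>S[i]$ and $(i,j_0)$ is a crossing, we get $S[i]\le S[j_0]<S[i']$. This contradicts \eqref{eq:none}.
\end{proof}

\subsection{Summing over the Scales}
Fix a scale $[P..P+\ell)$, a position $i$, and $y\in[1..Y]$. Let $E(i,y)$ consist of those $p$ in the scale for which, with $j=i+p-y$, the pair $(i,j)$ is empty and $[i..j)$ is $p$-matched. The $4Y$ largest elements of $E(i,y)$ are called \emph{late} and the others \emph{early}. By $-S$ we denote $S$ with all letters negated.

\begin{lemma}\label{lem:early}
If $p\in E(i,y)$ is early, then in $S$ or in $-S$ the pair $(i,i+p-y)$ has a pace that divides $p$.
\end{lemma}
\begin{proof}
Let $E(i,y)=\{p_1<\dots<p_k\}$ and $p=p_t$, so that $t\le k-4Y$. Put $j_u=i+p_u-y$, $V_u=[i..j_u)$, and $j=j_t$. By Lemma~\ref{lem:fw}(a), $p_{u'}-p_u$ is a step of $V_u$ whenever $u<u'$.

Let $d^*$ be the greatest common divisor of all these differences. By Lemma~\ref{lem:fw}(b), $V_1$ has period $d^*$ at range $10\ell$, and by Lemma~\ref{lem:fw}(c) so does $V_{k-1}$. The positions $j_1,\ldots,j_{k-2}$ lie in one residue class modulo $d^*$, whose letters in $V_{k-1}$ are monotone. They are not constant, because $(i,j_2)$ is empty. After negating $S$ if necessary, they increase. Since $(i,j_{k-2})$ is empty, all letters of this class in $(i..j_{k-2})$ are smaller than $S[i]$.

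There is an index $u\in(t+Y..t+2Y]$ such that $q=p_{u+1}-p_u$ satisfies $q\le p_u-p-Y$. Otherwise the positive quantity $p_u-p-Y$ would more than double $Y$ times in a row. The fragment $V_u$ has step $q$ and contains $[i..j+q]$. Moreover $d^*\mid q$, so
\[S[j]<S[j+q]<S[i].\]

We check that the coloring of $[i..j]$ has period $q$. Let $a,a+q\in[i..j]$. If $a$ is low, then $S[a]<S[j]$ by emptiness. So $S[a+q]<S[j+q]<S[i]$, and $a+q$ is low. If $a$ is high, then $S[a]>S[j]$. So $S[a+q]>S[j+q]>S[j]$, and $a+q$ is high by emptiness.

The number $p$ is also a step of $V_u$, since $V_t$ is $p$-matched and $|V_u|-p<|V_t|$. Furthermore, $|V_u|=p_u-y\ge p+q$. By Lemma~\ref{lem:fw}(b), $V_u$ has period $d=\gcd(p,q)$ at range $d+1$. The letters in each residue class modulo $d$ are therefore monotone, so the color changes at most once within a class. As the coloring has period $q$, it does not change at all. Finally, $d<\ell\le(j-i)/50$, so $d$ is a pace.
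\end{proof}

\begin{theorem}\label{thm:intervals}
For a string of length $n$, the sets $\Shifts_p$ consist of $O(n(\log\log n)^3)$ maximal intervals in total. All of them can be computed in $O(n(\log\log n)^3)$ worst-case time.
\end{theorem}
\begin{proof}
By the first part of Lemma~\ref{lem:events}, it suffices to count the ends whose witnesses are short events. Let $Z$ consist of the crossings of $S$, the crossings of $-S$, and the sets given by Lemma~\ref{lem:scale} for the $O(\log Y)$ scales with $P>n/Y^3$. By Lemmas~\ref{lem:scale} and~\ref{lem:cross}, $|Z|=O(n\log^2Y)$. By Lemma~\ref{lem:events}, $O(n\log^3Y)$ short witnesses have a cell in $Z$. We show that only $O(n)$ do not.

Let $(p,i,j)$ be such a witness of an end $(p,s)$, and let $y$ be its slack. Its scale has $P\le n/Y^3$. Consider all translates $(i_h,j_h)=(i+hp,j+hp)$, for integers $h$, that lie within $S$. The fragments $[i_h..j_h)$ are all equivalent, because $s\in\Shifts_p$. The fragments $(i_h..j_h]$ are all equivalent too, because the witness minimizes $j-i$. Hence every translate is empty, and $p\in E(i_h,y)$ for all of them but the last. This gives at least $n/p-3\ge Y^3/2$ triples $(i_h,y,p)$.

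Suppose that $p$ is early in one of these sets. By Lemma~\ref{lem:early}, in $S$ or in $-S$ the corresponding translate has a pace $d$ dividing $p=j-i+y$. Being a pace depends only on the shapes of $[i_h..j_h)$ and $(i_h..j_h]$, so $d$ is a pace of both cells of the witness. The two cells have different values of $\cmp$. So in one of them the first letter is at most the last one, and this cell is a crossing. This contradicts the choice of the witness.

Thus all these triples are late. A triple $(i_h,y,p)$ determines $p$ and $j\bmod p$, so it determines the end. Over all scales there are $O(nY^2\log n)=O(nY^3)$ late triples. Hence there are $O(n)$ such witnesses.

The running time follows from Theorem~\ref{thm:packed}.
\end{proof}

\end{document}
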